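\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand\Lt{\mathsf{L}}
\newcommand\Rt{\mathsf{R}}
\newcommand\nd{{\bullet}}
\newcommand\tree[1]{\ulcorner #1\urcorner}

\title{Linear lambda terms as greatest spanning trees\\ of rooted trivalent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an extremal proof of the theorem, due to Bodini, Gardy, and Jacquot for closed terms and to Zeilberger in general, that linear lambda terms correspond bijectively to rooted trivalent maps with boundary.
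Cutting a map open along a spanning tree leaves a binary tree, whose shape can be written in Polish notation as a binary numeral.
We show that the cut map is a lambda term exactly when this numeral is as large as possible.
Existence and uniqueness of the term then follow together, because a nonempty finite linear order has exactly one greatest element.
The proof does not decompose the map, test it for disconnection, or run a search on it.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The syntax diagram of a linear lambda term becomes a rooted trivalent map when one forgets which nodes are applications and which are abstractions.
Remarkably, nothing is lost: every rooted trivalent map comes from exactly one term.
This fact underlies work on typings and flows \citep{z2018}, on random terms and maps \citep{bsz}, and on planar fragments of lambda calculus \citep{fang}.
We know of two proofs, both recalled by \citet{bsz}, and the aim of this article is to add the last row of the following table.
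\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Proof & Terms & The term of a map is found by\\
\hline\hline
\citet{bgj} & closed & depth-first search\\
\hline
\citet{z2016} & open or closed & recursive deletion at the root\\
\hline
this article & open or closed & taking a maximum\\
\hline
\end{tabular}
\end{center}
We prove the full statement of \citet[Theorem~6.1 and Corollary~6.2]{z2016}, in any genus and with any ordered list of free variables.
The argument consists of three observations:
\begin{enumerate}
\item A map with a spanning tree is the same thing as a binary tree with some leaves glued in pairs. Call a leaf \emph{forward} if its edge leads to a node that comes later in Polish notation.
\item Such a tree is a lambda term if and only if it has no forward leaf. This just says that variables lie in the scope of their binders.
\item A spanning tree has no forward leaf if and only if it is lexicographically the greatest spanning tree of its map.
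\end{enumerate}

The simplification lies in what no longer has to be checked.
The recursive proof, modelled on \citet{tutte}, deletes a vertex, distinguishes cases according to whether the rest is connected, re-roots the pieces, and divides or lengthens the boundary.
These operations must be shown to produce maps and to be reversible, also when the vertex carries a loop or a free edge, and open maps are needed even to treat closed ones.
A proof by search must show that an algorithm always outputs a term and that it recovers any given term.
Here the map stays fixed, there is no induction on it, and loops and free edges need no separate treatment.
The price is the classical dictionary in item~1, half of which is needed anyway to define the map of a term.
The recursive proof is itself short, so the gain is one of logical structure more than of length; and the earlier proofs remain the better guide to computing the term.

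The ingredients have a history.
Encoding a map by walking around a spanning tree goes back to \citet{wl}, and \citet{bernardi} studies the resulting order on edges.
Up to left--right conventions, our greatest tree is the depth-first tree of \citet{bgj}.
The absence of forward leaves is an ordered form of the familiar property that the non-tree edges of a depth-first search lead back to ancestors \citep{tarjan}; see \citet{ms} for a version on maps.
That greedy constructions give lexicographic extrema is folklore, the comparison in Lemma~\ref{lem:greatest} is of the kind used for minimum spanning trees \citep{kruskal}, and \citet{dl} use contour words to single out a geodesic spanning tree of a map.
What we contribute is the extremal characterization of lambda terms and its use as the whole proof, which we have not found in the literature.

Sections~\ref{sec:maps} and~\ref{sec:terms} fix the definitions and set up the dictionary.
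The second and third observations are proved in Sections~\ref{sec:forward} and~\ref{sec:greatest}, and Section~\ref{sec:bridges} gives a short application to bridges.

\section{Classical definitions for maps and spanning trees}
\label{sec:maps}

We use the notion of map with boundary from \citet[Definition~5.1]{z2016}.
\begin{definition}
A \textbf{rooted trivalent map}, or just \textbf{map}, is a finite set $M$ of \emph{darts} with permutations $v$ and $e$ that satisfy $v^3=e^2=1$ and together act transitively.
The permutation $v$ has exactly one fixed point $r$, the \textbf{root}.
The fixed points of $e$, the \textbf{free edges}, are given in a linear order; this list is the \textbf{boundary}, and its length is the \textbf{degree} of the boundary.
An isomorphism is a bijection that commutes with $v$ and $e$ and respects the order of the boundary.
\end{definition}
\noindent
The graph of $M$ has the orbits of $v$ as vertices and the two-element orbits of $e$ as edges.
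Thus all vertices but the root vertex $\{r\}$ are trivalent, and transitivity says that the graph is connected.
We use connectivity through one fact: \emph{every subtree extends to a spanning tree}.
(While a subtree misses some vertex, some edge leaves it and can be added.)

An \textbf{address} is a word over $\{\Lt,\Rt\}$, possibly the empty word $\varepsilon$.
Addresses are ordered as in a dictionary, with $\Lt<\Rt$ and with every word before its extensions.
Note that
\begin{equation}\label{eq:between}
\text{no $u$ satisfies } w<u<w\Lt,
\qquad\text{and}\qquad
w<u<w\Rt \iff u\text{ begins with }w\Lt.
\end{equation}
In a map, an address is a list of directions from the root: cross an edge, turn left or right, and repeat.
It leads to the dart $d(w)$ given by
\[
d(\varepsilon)=r,\qquad d(w\Lt)=v^2e\,d(w),\qquad d(w\Rt)=ve\,d(w).
\]

A \emph{binary tree} is a nonempty finite set of addresses, closed under prefixes, in which each $w$ has either both children $w\Lt$, $w\Rt$ (a \emph{node}) or neither (a \emph{leaf}).
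\begin{definition}
A \textbf{glued tree} is a binary tree in which some leaves are matched in disjoint pairs and the unmatched leaves are given a linear order.
\end{definition}
\noindent
We write glued trees in Polish notation, listing the addresses in increasing order, with $\nd$ for each node and a letter for each leaf.
Matched leaves share a letter.

\paragraph{Gluing.}
The \textbf{map of} a glued tree $T$ has a dart $w^+$ for each $w\in T$ and a further dart $w^-$ for each node $w$.
Its permutations are
\[
v=\prod_{\text{nodes }w}\bigl(w^-\ \ (w\Rt)^+\ \ (w\Lt)^+\bigr),
\qquad
e=\prod_{\text{nodes }w}(w^+\ w^-)\prod_{\text{pairs }\{\ell,m\}}(\ell^+\ m^+).
\]
The root is $\varepsilon^+$, and the unmatched leaves give the boundary.
The edges $\{w^+,w^-\}$ form a spanning tree, and $d(w)=w^+$ for all $w\in T$.

\paragraph{Cutting.}
Let $S$ be a spanning tree of a map $M$.
Call $w$ a \textbf{node of $S$} if $d(u)$ lies on an edge of $S$ for every prefix $u$ of $w$, including $w$ itself.
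The nodes describe the nonempty paths in $S$ from the root vertex.
Hence they determine $S$, and they correspond bijectively to the trivalent vertices, the \emph{vertex of $w$} being the one that contains $e\,d(w)$.
Call $w$ a \textbf{leaf of $S$} if it is not a node but is $\varepsilon$ or a child of a node.
The darts at the vertex of $w$ are $e\,d(w)$, $d(w\Rt)$, and $d(w\Lt)$, so $d$ is a bijection from the leaves to the darts not on $S$.
Match the leaves as $e$ matches these darts, and order the unmatched ones as in the boundary.
This gives a glued tree $T(S)$.

\begin{proposition}\label{prop:cut}
The glued trees whose map is isomorphic to $M$ are exactly the trees $T(S)$, for $S$ a spanning tree of $M$.
\end{proposition}
\begin{proof}
By construction, $w^+\mapsto d(w)$ and $w^-\mapsto e\,d(w)$ define an isomorphism from the map of $T(S)$ to $M$.
Conversely, cutting the map of $T$ along the spanning tree formed by the edges $\{w^+,w^-\}$ returns $T$, and an isomorphism carries this spanning tree to $M$.
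\end{proof}

\section{Basic definitions for linear lambda terms}
\label{sec:terms}

Lambda terms are built from variables by application $t(u)$ and abstraction $\lambda x[t]$.
\begin{definition}
A \textbf{linear lambda term} is a term $t$ in which each abstraction binds exactly one occurrence and each free variable occurs free exactly once, together with a \textbf{context} $\Gamma$ listing the free variables in some order.
Terms are taken up to \textbf{$\alpha$-equivalence}, that is, renaming of bound variables and simultaneous renaming of free variables in $\Gamma$ and $t$.
\end{definition}
\noindent
These are the pairs $\Gamma\vdash t$ generated by the usual rules for variables, application, abstraction, and exchange.
Up to $\alpha$-equivalence, a term is therefore just a syntax tree, a record of which abstraction binds which occurrence, and a linear order on the free occurrences.

\section{From linear lambda terms to glued trees}
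\label{sec:forward}

Application and abstraction can be written with the same binary symbol, provided that we put the bound variable \emph{after} the body.
Rename the variables of a term so that different binders use different names, none of them in $\Gamma$, and set
\[
\tree{x}=x,\qquad
\tree{t(u)}=\nd\,\tree{t}\,\tree{u},\qquad
\tree{\lambda x[t]}=\nd\,\tree{t}\,x.
\]
Each bound variable now labels two leaves, which we match.
Each free variable labels one leaf, and $\Gamma$ orders these leaves.
So $\tree{t}$ is a glued tree, and its map is the \textbf{underlying rooted trivalent map} of the term.
The cyclic order is (continuation, argument, function) at an application and (root, parameter, body) at an abstraction, so this is the underlying map of \citet{z2016}.\footnote{The other layout conventions follow from this one. Reversing the cyclic order at applications amounts to exchanging functions with arguments, an involution on terms. Reversing it everywhere amounts to inverting $v$, an involution on maps.}
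For example, $\lambda x[\lambda y[x(y)]]$ becomes $\nd\nd\nd xyyx$, drawn here with the gluing dashed:
\begin{equation}\label{eq:picture}
\vcenter{\hbox{\begin{tikzpicture}[scale=0.85,
  lf/.style={fill=white,inner sep=1.5pt}]
\draw (0,0) -- node[right] {\scriptsize$\rho$} (0,0.7);
\draw (0,0.7) -- node[below left=-2pt] {\scriptsize$a$} (-0.7,1.4);
\draw (-0.7,1.4) -- node[below left=-2pt] {\scriptsize$b$} (-1.4,2.1);
\draw (0,0.7) -- (0.7,1.4);
\draw (-0.7,1.4) -- (0,2.1);
\draw (-2.1,2.8) -- (-1.4,2.1) -- (-0.7,2.8);
\draw[dashed] (-0.7,2.8) .. controls (-0.2,3.3) and (0.5,2.6) .. (0,2.1);
\draw[dashed] (-2.1,2.8) .. controls (-2.8,4.6) and (2.6,3.6) .. (0.7,1.4);
\draw[fill=white] (0,0) circle (2pt);
\fill (0,0.7) circle (2.5pt);
\fill (-0.7,1.4) circle (2.5pt);
\fill (-1.4,2.1) circle (2.5pt);
\node[lf] at (-2.1,2.8) {$x$};
\node[lf] at (-0.7,2.8) {$y$};
\node[lf] at (0,2.1) {$y$};
\node[lf] at (0.7,1.4) {$x$};
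\end{tikzpicture}}}
\end{equation}

\begin{definition}
A leaf $\ell$ of a glued tree is \textbf{forward} if it is matched with a leaf whose parent comes after $\ell$.
\end{definition}
\begin{lemma}\label{lem:scope}
The assignment $t\mapsto\tree{t}$ is a bijection from linear lambda terms to glued trees with no forward leaf.
\end{lemma}
\begin{proof}
Let $\ell<m$ be matched leaves, and let $w$ be the parent of $m$.
The leaf $m$ is never forward, since the parent of $\ell$ precedes it.
The leaf $\ell$ is not forward just when $w<\ell<m$, which by \eqref{eq:between} means that
\begin{equation}\label{eq:scope}
m=w\Rt\quad\text{and}\quad\ell\text{ begins with }w\Lt.
\end{equation}
Every pair in $\tree{t}$ satisfies \eqref{eq:scope}, with $w$ an abstraction and $\ell$ the occurrence that it binds.
Conversely, if every pair of a glued tree satisfies \eqref{eq:scope}, erase each later leaf $m$ and read its parent $w$ as an abstraction binding $\ell$, which lies in its body.
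Read the other nodes as applications and the unmatched leaves as free variables, in their given order.
The result is a linear term, and the two constructions undo each other.
\end{proof}

\section{From rooted trivalent maps to greatest spanning trees}
\label{sec:greatest}

Fix a map $M$.
By Proposition~\ref{prop:cut} and Lemma~\ref{lem:scope}, finding a term for $M$ means finding a spanning tree with no forward leaf.
In terms of $M$, a leaf $\ell$ of $S$ is forward when $d(\ell)$ lies on an edge leading to the vertex of a node after $\ell$.
A tree with such a leaf has passed up a chance to reach that vertex sooner, which suggests the following order.
\begin{definition}
For distinct spanning trees $S$ and $S'$, write $S'\succ S$ if the first address that is a node of exactly one of them is a node of $S'$.
\end{definition}
\noindent
This is the lexicographic order on sets of nodes, so it is a linear order.
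Equivalently, write each tree in Polish notation with $1$ for a node and $0$ for a leaf, and compare the binary numerals.

\begin{lemma}\label{lem:greatest}
A spanning tree $S$ has a forward leaf if and only if $S'\succ S$ for some spanning tree $S'$.
\end{lemma}
\begin{proof}
Let $\ell$ be a forward leaf of $S$.
Since ancestors precede descendants, the root vertex and the vertices of the nodes before $\ell$ span a subtree of $S$, and the edge of $d(\ell)$ leads out of this subtree.
Add that edge and extend to a spanning tree $S'$.
Then $\ell$ is a node of $S'$, and so is every node of $S$ before $\ell$.
Hence $S'\succ S$.

Conversely, let $S'\succ S$, and let $\ell$ be the first address that is a node of $S'$ but not of $S$.
The two trees have the same nodes before $\ell$, so $\ell$ is a leaf of $S$.
As $\ell$ is a node of $S'$, the edge of $d(\ell)$ leads to a trivalent vertex different from those of the nodes before $\ell$.
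In $S$, this must be the vertex of a node after $\ell$.
Hence $\ell$ is forward.
\end{proof}

\begin{theorem}\label{thm:main}
Every rooted trivalent map $M$ with $n$ trivalent vertices and boundary of degree $k$ is, up to isomorphism, the underlying map of a unique linear lambda term, namely the one obtained by cutting $M$ along its greatest spanning tree.
This term has $k$ free variables, and its $p$ applications and $q$ abstractions satisfy $p+q=n$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:cut} and Lemma~\ref{lem:scope}, the terms with underlying map $M$ correspond to the trees $T(S)$ with no forward leaf.
By Lemma~\ref{lem:greatest}, $T(S)$ has no forward leaf exactly when $S$ is greatest, and $M$ has exactly one greatest spanning tree.
Its $n$ nodes are the applications and abstractions, and its $k$ unmatched leaves are the free variables.
\end{proof}

\begin{corollary}
Taking underlying maps is a bijection from linear lambda terms with $k$ free variables and $n$ applications and abstractions to isomorphism classes of rooted trivalent maps with boundary of degree $k$ and $n$ trivalent vertices.
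If $t_{n,k}$ is their common number, then $L(z,x)=\sum_{n,k}t_{n,k}\,z^nx^k/k!$ satisfies
\[
L=x+zL^2+z\,\frac{\partial L}{\partial x}.
\]
\end{corollary}
\begin{proof}
The bijection is Theorem~\ref{thm:main}.
Dividing by $k!$ forgets the order of the context.
A term is then a variable, an application of one term to another, or an abstraction of a term in one of its free occurrences, and these give the three summands.
\end{proof}

\begin{example}
The map in \eqref{eq:picture} has three trivalent vertices, whose edges in clockwise order are $(\rho\;a\;x)$, $(a\;b\;y)$, and $(b\;x\;y)$.
Here are its five spanning trees in decreasing order, each leaf being named after its edge:
\[
\begin{array}{c|c|c|c}
S & T(S) & \text{numeral} & \text{first forward leaf}\\
\hline
\rho,a,b & \nd\nd\nd xyyx & 1110000 & \text{none}\\
\rho,a,y & \nd\nd b\nd bxx & 1101000 & \text{the first }b\\
\rho,a,x & \nd\nd by\nd yb & 1100100 & \text{the first }b\\
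\rho,x,y & \nd a\nd\nd abb & 1011000 & \text{the first }a\\
\rho,x,b & \nd a\nd y\nd ya & 1010100 & \text{the first }a
\end{array}
\]
Only the top row is a term, and it is $\lambda x[\lambda y[x(y)]]$.
\end{example}

\begin{example}
The combinators $\mathrm{B}=\lambda x[\lambda y[\lambda z[x(y(z))]]]$ and $\mathrm{C}=\lambda x[\lambda y[\lambda z[x(z)(y)]]]$ have glued trees $\nd\nd\nd\nd x\nd yzzyx$ and $\nd\nd\nd\nd\nd xzyzyx$.
Their maps have the same graph, which is $K_4$ with the root attached to the middle of an edge.
The greatest numerals, $11110100000$ and $11111000000$, already tell the two embeddings apart.
\end{example}

\section{Closed subterms and bridges}
\label{sec:bridges}

The description of bridgeless maps in \citet[Proposition~7.3]{z2016} can be read from the same tree.
\begin{proposition}
The underlying map of a closed linear term $t$ has a bridge other than the root edge if and only if $t$ has a closed proper subterm.
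\end{proposition}
\begin{proof}
A bridge belongs to every spanning tree, so it is an edge $\{w^+,w^-\}$ for some node $w$ of $\tree{t}$, and it is the root edge just when $w=\varepsilon$.
Such an edge is a bridge exactly when no matched pair has just one of its leaves in the subtree at $w$.
By \eqref{eq:scope}, if the later leaf of a pair lies in that subtree, then so does the earlier one.
The pairs in question are therefore the occurrences inside the subtree whose binders lie outside it, that is, the free variables of the subterm at $w$.
Finally, a closed subterm is never a variable, so it does sit at a node.
\end{proof}

\end{document}
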